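# The coefficient of $n$ in induced saturation for complete bipartite posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that $\mathrm{sat}^*(n,\mathcal K_{s,t})=O(n)$, with a coefficient that is exponential in $s$ when $s=t$. We show that for $\mathcal K_{s,s}$ the coefficient can be an absolute constant. For each fixed $t\ge2$ its true order is $\log s$, and it is $s^{o(1)}$ uniformly for $t\le s$. We also show that the saturation number of the butterfly $\mathcal K_{2,2}$ is exactly $6n-10$ for all large $n$.

## 1. Introduction

The poset $\mathcal K_{s,t}$ consists of an antichain of size $s$ lying completely above an antichain of size $t$. A family $\mathcal F\subseteq2^{[n]}$ is *$\mathcal K_{s,t}$-saturated* if it contains no induced copy of $\mathcal K_{s,t}$, but adding any other set creates one. The least size of such a family is $\mathrm{sat}^*(n,\mathcal K_{s,t})$. Taking complements shows that this is symmetric in $s$ and $t$. Let $c(s,t)$ be the least integer $c$ such that
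$$\mathrm{sat}^*(n,\mathcal K_{s,t})\le cn+O_{s,t}(1).$$

### Previous results

Ferrara et al. [3] introduced the problem and proved $c(s,1)\le s-1$. For the butterfly, Ivan [4] proved the lower bound $n+1$, and Keszegh, Lemons, Martin, Pálvölgyi and Patkós [7] proved the upper bound $6n-10$. Liu [8] proved that, for $s\ge t\ge2$,
$$c(s,t)\le\binom{s+t-1}{t}(s-1)+\binom{s+t-1}{t-1}(t-1),$$
and that $\mathrm{sat}^*(n,\mathcal K_{s,2})\ge n+1$.

Ivan and Jaffe [5] improved Liu's coefficient by a different construction, which also applies to multipartite posets. In [6] they proved that every complete multipartite poset other than a chain has saturation number $\Theta(n)$.

The order in $n$ is therefore settled, and the remaining question is the coefficient. As far as we know, no upper bound with coefficient $o(s)$ was known, nor any lower bound whose coefficient grows with $s$.

### New results

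**Theorem 1.** Let $s\ge t\ge2$.

**(a)** For each fixed $t$, we have $c(s,t)=O_t(\log s)$.

**(b)** There is an absolute constant $C$ with $\mathrm{sat}^*(n,\mathcal K_{s,s})\le Cn+O_s(1)$. More generally, for each rational $\alpha\ge1$ and each $A\ge1$, the coefficient $c(s,t)$ is bounded on the range $t^\alpha/A\le s\le At^\alpha$.

**(c)** For each $\varepsilon>0$, we have $c(s,t)=O_\varepsilon(s^\varepsilon)$, uniformly in $t$.

Let $d(s)$ be the least $d$ with $\binom d{\lfloor d/2\rfloor}\ge s$. Note that $d(s)>\log_2s$ for $s\ge 2$.

**Theorem 2.** For all $s,t\ge2$,
$$\mathrm{sat}^*(n,\mathcal K_{s,t})\ge\left(2+\left\lceil\frac{d(s)}{t-1}\right\rceil+\left\lceil\frac{d(t)}{s-1}\right\rceil\right)n-O_{s,t}(1).$$

Thus parts (a) and (b) are optimal up to constant factors. In particular, $c(s,t)=\Theta_t(\log s)$ for every fixed $t\ge2$.

**Theorem 3.** For all sufficiently large $n$, we have $\mathrm{sat}^*(n,\mathcal K_{2,2})=6n-10$.

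It is shown in [5] that $\mathrm{sat}^*(n,\mathcal K_{s,1})\le\mathrm{sat}^*(n,\mathcal K_{s,s})$. Hence Theorem 1(b) also replaces the bound $c(s,1)\le s-1$ by an absolute constant.

Parts (b) and (c) use Schmidt's theorem on simultaneous approximation, so their constants are ineffective. All other proofs are elementary. We do not determine the order of $c(s,t)$ in every intermediate range.

### Notation

From now on $s,t\ge2$. We write $Y+x$ for $Y\cup\{x\}$, and $Y^c$ for $[n]\setminus Y$. The *width* of a family is the largest size of an antichain in it. As in [5], we associate with a family $\mathcal F$ the up-set and down-set
$$\mathcal U=\{Y: Y\text{ contains all members of some $t$-antichain of }\mathcal F\},$$
$$\mathcal D=\{Y: Y\text{ is contained in all members of some $s$-antichain of }\mathcal F\}.$$

The family $\mathcal F$ has no induced $\mathcal K_{s,t}$ if and only if $\mathcal D\cap\mathcal U=\emptyset$. Indeed, the union of the lower layer of a copy lies in both. Conversely, if $Y$ lies in both, the two antichains form a copy. They are disjoint because a common member would equal $Y$, and so be comparable with all the others.

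## 2. Halves

Following Liu [8], we split the cube according to intersections with a fixed set. Fix $K\subseteq[n]$ and integers $1\le r<|K|$ and $m\ge1$, all independent of $n$. The *trace* of a set $Y$ is $Y\cap K$. A *facet* is an $r$-subset of $K$. For a family $\mathcal G$ and a facet $Z$, put
$$\mathcal G[Z]=\{Y\in\mathcal G:Y\cap K\subseteq Z\}.$$

Call $\mathcal G$ *admissible* if all its traces have size at most $r$ and every $\mathcal G[Z]$ has width at most $m$. A *$(K,r,m)$-half* is a maximal admissible family $\mathcal G$ such that every $(r+1)$-subset of $K$ contains $m+1$ pairwise incomparable members of $\mathcal G$. We say there is a half of *cost* $c$ if, for all large $n$, there is one with at most $cn+O(1)$ members.

**Lemma 4.** Let $|K|=r+r'+1$. If there are a $(K,r,t-1)$-half of cost $c$ and a $(K,r',s-1)$-half of cost $c'$, then $\mathrm{sat}^*(n,\mathcal K_{s,t})\le(c+c')n+O(1)$.

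*Proof.* Call the halves $\mathcal G$ and $\mathcal G'$, and put $\mathcal F=\mathcal G\cup\{Y^c:Y\in\mathcal G'\}$. The traces in the second part have size at least $r+1$.

If the trace of $Y$ lies in a facet $Z$, then all members of $\mathcal F$ inside $Y$ belong to $\mathcal G[Z]$, so $Y\notin\mathcal U$. Every set with a larger trace is in $\mathcal U$, by the definition of a half. Thus $\mathcal U=\{Y:|Y\cap K|>r\}$. Symmetrically, $\mathcal D=\{Y:|Y\cap K|\le r\}$. So $\mathcal F$ has no induced $\mathcal K_{s,t}$.

By maximality of $\mathcal G$, adding a set $Y\in\mathcal D\setminus\mathcal F$ creates a $t$-antichain whose traces lie in one facet. Its union is in $\mathcal D$, so a copy of $\mathcal K_{s,t}$ appears. The case $Y\in\mathcal U\setminus\mathcal F$ is symmetric. ∎

**Lemma 5.** If $|K|>m$, there is a $(K,m,m)$-half of cost $|K|$.

*Proof.* Let $R=K^c$, and fix a maximal chain $\mathcal C$ in $2^R$. The family $\{C+a:C\in\mathcal C,\ a\in K\}$ is admissible and contains the singletons of $K$. So any maximal admissible extension is a half.

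Suppose an added set is $Y=A\cup S$, with $A\subseteq K$ and $\emptyset\ne S\subsetneq R$. Take a facet $Z\supseteq A$. The following sets form an $(m+1)$-antichain together with $Y$:

- if $A=\emptyset$, the singletons of $Z$;
- if $|A|\ge2$, the sets $R+a$ for $a\in Z$;
- if $A=\{a\}$, the singletons of $Z\setminus\{a\}$ and the set $C+a$, where $C\in\mathcal C$ has size $|S|$.

This contradicts admissibility. So at most $2^{|K|+1}$ sets are added. ∎

Taking $|K|=s+t-1$ gives the preliminary bound
$$c(s,t)\le2(s+t-1).\tag{1}$$

## 3. Halves with few long chains

In a half, each $\mathcal G[Z]$ is a union of $m$ chains. We let all but a bounded number of ground elements form a block $X$, which each chain absorbs in a single step. That step must be filled in with about $n$ sets only if it is used in every facet containing its trace. We will route the chains differently in different facets, so that very few steps need filling.

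### 3.1 Schemes

A *scheme with $\mu$ tokens* is a finite directed graph with the following additional structure. Each vertex $v$ is either *low* or *high*, and has a *trace* $\operatorname{tr}(v)\subseteq K$ of size at most $r$. It is *visible* in a facet $Z$ if $\operatorname{tr}(v)\subseteq Z$. An arc $e$ from a low vertex to a high vertex is a *jump*, written $e^0\to e^1$. We require:

**(S1)** If $v\to w$ is an arc, then $\operatorname{tr}(v)\subseteq\operatorname{tr}(w)$, and if $v$ is high then so is $w$.

**(S2)** The jumps are vertex-disjoint, and the two ends of a jump have the same trace. There is a real function $\varphi$ on the vertices that is nondecreasing along arcs, is constant on each jump, and takes different values on different jumps.

**(S3)** For each facet $Z$, a *run* is specified. In it, $\mu$ tokens start on distinct low vertices, move one at a time along arcs, and finish on high vertices. Together they visit exactly the vertices visible in $Z$, each exactly once. Whenever a token stands on a vertex $w$, every in-neighbour of $w$ has already been visited and vacated.

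By induction along paths, when a token stands on $w$, every vertex with a path of positive length to $w$ has been vacated. Hence the graph is acyclic, and reachability defines a partial order $\le$. Moreover, *at every moment of a run the tokens occupy an antichain*. Note also that every visible source is the starting position of a token.

A jump is *live* if it is used in the run of every facet in which it is visible.

**Lemma 6.** Suppose $\binom{r+1}j>m$. Suppose a scheme has $m$ tokens, $\ell$ live jumps, and a source of trace $A$ for every $j$-subset $A$ of $K$. Then there is a $(K,r,m)$-half of cost $\ell$.

*Proof.* First replace each live jump by a path $e^0\to v\to w\to e^1$. Here $v$ is low, $w$ is high, and both have the same trace and $\varphi$-value as $e$. In the runs, replace the corresponding move by three moves. This gives a scheme with the same parameters. We may therefore assume that each live jump $e$ is the only arc leaving $e^0$ and the only arc entering $e^1$.

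Give distinct labels $\lambda(v)\in K^c$ to all vertices except the high ends of live jumps. Let $X$ be the set of elements of $K^c$ not used as labels, so $|X|=n-O(1)$. Define
$$\sigma(v)=\operatorname{tr}(v)\cup\{\lambda(w):w\le v,\ w\text{ labelled}\}\cup\begin{cases}\emptyset&v\text{ low},\\X&v\text{ high}.\end{cases}$$

We claim that $\sigma(v)\subseteq\sigma(w)$ if and only if $v\le w$. The "if" direction follows from (S1). The converse is immediate when $v$ is labelled. If $v=e^1$ is unlabelled, the inclusion shows that $e^0\le w$ and that $w$ is high, so a path from $e^0$ to $w$ passes through $e^1$. This proves the claim. Note also that $\sigma(e^1)=\sigma(e^0)\cup X$ for each live jump $e$.

Let $\mathcal G_0$ consist of:

- all sets $\sigma(v)$;
- for each live jump $e$, a maximal chain from $\sigma(e^0)$ to $\sigma(e^1)$;
- all $j$-subsets of $K$.

For each facet $Z$, the token paths give $m$ chains covering the sets $\sigma(v)$ with $v$ visible. Every visible live jump is used, so its chain can be inserted into one of these. Each $j$-set $A\subseteq Z$ can be placed at the bottom of the chain that starts at a source of trace $A$. Thus $\mathcal G_0$ is admissible. Since $\binom{r+1}j>m$, any maximal admissible extension $\mathcal G$ is a half.

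Only $O(1)$ sets $Y$ have $Y\cap X\in\{\emptyset,X\}$. It remains to show that every other $Y\in\mathcal G$ lies on one of the $\ell$ inserted chains.

Take any facet $Z\supseteq Y\cap K$. By admissibility, at each moment of its run some token stands on a vertex $v$ with $\sigma(v)$ comparable to $Y$. Either $v$ is low and $\sigma(v)\subsetneq Y$, or $v$ is high and $Y\subsetneq\sigma(v)$. The two alternatives cannot hold at the same moment, since the tokens occupy an antichain. The first holds at the start and the second at the end. A move at which the alternative changes from the first to the second must be a jump $e$ with
$$\sigma(e^0)\subsetneq Y\subsetneq\sigma(e^1).\tag{2}$$

At most one jump of the scheme satisfies (2). Indeed, if $e$ and $f$ both do, then $e^0\le f^1$ and $f^0\le e^1$, so they have the same $\varphi$-value. This unique jump $e$ has trace $Y\cap K$. Since $Z$ was arbitrary, $e$ is live.

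Let $Y'$ be the set of size $|Y|$ on the chain inserted for $e$. When $e$ is used in the run of $Z$, the other $m-1$ tokens stand on vertices incomparable with both $e^0$ and $e^1$. Their sets are therefore incomparable with both $Y$ and $Y'$. If $Y\ne Y'$, we obtain an $(m+1)$-antichain in $\mathcal G[Z]$. Hence $Y=Y'$. ∎

### 3.2 Rerouting

Call a live jump $e$

- *early* if its trace is empty, $e^0$ is a source, and $e$ is the only arc entering $e^1$;
- *late* if $e^1$ is a sink and $e$ is the only arc leaving $e^0$.

In any run, an early jump can be moved to the beginning, and a visible late jump to the end, without violating (S3). A scheme is *tidy* if every live jump is early or late.

**Lemma 7.** Let $q\ge4$, and let $B\subseteq K$ lie in at least $q^2$ facets. Suppose a tidy scheme has $q^2$ live jumps with traces inside $B$ that are all early or all late. Then it can be enlarged, with new runs, to a tidy scheme with $3q$ more tokens and $q^2-3q$ fewer live jumps. Sources remain sources, and the new live jumps have trace $\emptyset$ or $B$.

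*Proof.* **The graph.** Index the given jumps as $e_{ab}$ by the cells $(a,b)\in[q]^2$, where $a$ is the row and $b$ the column. For each $a\in[q]$, add an extra cell $(a,q+a)$ carrying a new jump $e_{a,q+a}$ of empty trace. Then add:

- for each column $b\in[2q]$, a new jump $g_b$ of empty trace;
- for each row $a\in[q]$, a new jump $u_a$ of trace $B$;
- for each cell $(a,b)$, including the extra ones, the arcs $e_{ab}^0\to u_a^0$ and $g_b^1\to e_{ab}^1$.

Choose distinct facets $Z_{ab}\supseteq B$ for $(a,b)\in[q]^2$. For each facet $Z$, define a set $M_Z$ of cells as follows. If $B\not\subseteq Z$, it is empty. If $B\subseteq Z$, it consists of the $q$ extra cells, with one exception: when $Z=Z_{ab}$, the cell $(a,q+a)$ is replaced by $(a,b)$, which we call *exceptional*. The cells of $M_Z$ lie in distinct rows and distinct columns.

A column is *free* for $Z$ if it contains no cell of $M_Z$. For each facet $Z$ and each free column $b$, add a high vertex $p_{Z,b}$ of trace $Z$, and an arc $g_b^1\to p_{Z,b}$. This vertex is visible only in $Z$.

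Condition (S1) holds, and the jumps are still vertex-disjoint. To extend $\varphi$, first give the extra jumps distinct unused values. Then give the $g_b$ distinct values below all others, and the $u_a$ distinct values above all others. Give $p_{Z,b}$ the value of $g_b$. This verifies (S2).

**The runs.** Fix a facet $Z$. Reorder its old run so that those of the $q^2$ given jumps that are visible are made consecutively. Start $3q$ new tokens on the vertices $g_b^0$ and $e^0_{a,q+a}$. Replace the consecutive block by these moves.

1. Make all the jumps $g_b$. For each free column $b$, move $g_b^1\to p_{Z,b}$.
2. Make all visible jumps $e_{ab}$ in free columns.
3. Process the cells $(a,b)\in M_Z$, starting with the exceptional cell if there is one. Move $e_{ab}^0\to u_a^0$, then move $g_b^1\to e_{ab}^1$, and then make the other jumps $e_{a'b}$ of column $b$.
4. If $B\subseteq Z$, make all the jumps $u_a$.

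We check (S3). By the time a token stands on $e_{ab}^1$, both $e_{ab}^0$ and $g_b^1$ have been vacated. Any other in-neighbour of $e_{ab}^1$ is an old high vertex, and so was vacated before the block.

When a token enters $u_a^0$, all other cells of row $a$ have been dealt with. For the exceptional row, those cells lie in free columns. For any other row, they lie in free columns or in the exceptional column. The condition at the remaining new vertices is immediate.

Every visible new vertex is visited exactly once. After the block, the old vertices are in the same state as after the old block, and all tokens on new vertices are high. So the rest of the old run can follow unchanged.

**The live jumps.** For $(a,b)\in[q]^2$, the jump $e_{ab}$ is visible but unused in $Z_{ab}$. The jump $e_{a,q+a}$ is visible but unused in $Z_{a'b}$ for $a'\ne a$. So none of these jumps is live. The $2q$ jumps $g_b$ are live and early, and the $q$ jumps $u_a$ are live and late.

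Every other old jump is used in the same runs as before and meets no new arc. Finally, no new arc enters an old source. ∎

**Proposition 8.** Let $1\le j\le r$ and $q\ge6$. Suppose $B_1,\dots,B_k\subseteq K$ each lie in at least $q^2$ facets, and every $j$-subset of $K$ lies in some $B_i$. If
$$\binom rj+\frac6q\binom{|K|}j+3(k+1)q^2\ \le\ m\ <\ \binom{r+1}j,\tag{3}$$
then there is a $(K,r,m)$-half of cost $16k+27$.

*Proof.* Start with one isolated jump of trace $A$ for each $j$-subset $A$ of $K$. In each run, make the visible jumps in any order. This is a tidy scheme with $\binom rj$ tokens and $\binom{|K|}j$ live jumps.

Throughout the construction, the trace of each live jump lies in some $B_i$. So the live jumps can be divided into $k+1$ classes: one of early jumps, and one of late jumps for each $B_i$. For $p\in\{4,q\}$, Lemma 7 therefore applies with parameter $p$, and with $B$ one of the $B_i$, whenever there are at least $(k+1)p^2$ live jumps.

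First apply it with $p=q$ until fewer than $(k+1)q^2$ live jumps remain. Each step removes at least $q^2/2$ live jumps and adds $3q$ tokens. In total, at most $\frac6q\binom{|K|}j$ tokens are added.

Next apply it with $p=4$ until at most $16k+15$ live jumps remain. Each step removes $4$ live jumps and adds $12$ tokens. In total, at most $3(k+1)q^2$ tokens are added. By (3), there are now at most $m$ tokens.

While there are at most $m-13$ tokens, add an isolated jump of empty trace, with one new token. If this raises the number of live jumps to $16(k+1)$, apply Lemma 7 with $p=4$. Each such round adds at most $13$ tokens.

Finally, add at most $12$ isolated jumps of empty trace to reach exactly $m$ tokens. There are at most $16k+27$ live jumps, and Lemma 6 applies. ∎

## 4. Proof of Theorem 1

### 4.1 Part (a)

Fix $t$. By (1), we may assume that $m=s-1$ is large. Let $r$ be least with $\binom r{\lfloor r/2\rfloor}>m$. Then $r=O(\log s)$ and $\binom r{\lfloor r/2\rfloor}\le2m$.

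Let $j\le r/2$ be largest with $\binom rj\le3m/4$. Then $\binom r{j+1}>\frac38\binom r{\lfloor r/2\rfloor}$, which forces $j=(\frac12-o(1))r$. Comparing adjacent binomial coefficients gives
$$\binom rj=\left(\tfrac34-o(1)\right)m,\qquad\binom{r+1}j=\left(\tfrac32-o(1)\right)m.$$
Take $|K|=r+t$. Since $j\le r/2$, we have $\binom{|K|}j\le2^t\binom rj\le2^tm$. Put $q=60\cdot2^t$, and choose $h=h(t)$ with $\binom ht\ge q^2$.

Partition $K$ into at most $|K|/(3h)+1$ blocks of size at most $3h$. Let the $B_i$ be the sets $K\setminus H$, where $H$ is an $h$-subset of a block. There are $k=O_t(\log s)$ of them, and each lies in $\binom ht$ facets.

The complement in $K$ of a $j$-set has at least $|K|/2>|K|/3+h$ elements, so it has at least $h$ elements in some block. Thus every $j$-set lies in some $B_i$.

The left side of (3) is at most $(\frac34+\frac1{10}+o(1))m$, so (3) holds. Proposition 8 gives a $(K,r,s-1)$-half of cost $O_t(\log s)$. Lemma 5 gives a $(K,t-1,t-1)$-half of cost $r+t$. Lemma 4 completes the proof. ∎

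### 4.2 Choosing the binomial coefficient

For (b) and (c), we need a bounded $j$ such that $m$ is not just above a number of the form $\binom rj$. Let $r_j(m)$ be the largest $r$ with $\binom rj\le m$, so that $r_j(m)=\Theta_j(m^{1/j})$. Call $j$ *good for $m$* if
$$m-\binom{r_j(m)}j\ge m^{3/4},$$
and *bad* otherwise. Let $J=\{20,25,30,\dots\}$.

We use three classical theorems. Here $\|\cdot\|$ denotes distance to the nearest integer.

- **Erdős–Selfridge [2].** A product of two or more consecutive positive integers is not a perfect power.
- **Besicovitch [1].** Positive reals with rational fifth powers and pairwise irrational ratios are linearly independent over $\mathbb Q$.
- **Schmidt [9].** Let $1,\alpha_1,\dots,\alpha_k$ be real algebraic numbers, linearly independent over $\mathbb Q$, and let $\delta>0$. Then only finitely many positive integers $a$ satisfy $a^{1+\delta}\prod_i\|a\alpha_i\|<1$.

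**Lemma 9.** Fix $L$. For all sufficiently large $m$, the sum of $1/j$ over those $j\in J\cap[1,L]$ that are bad for $m$ is less than $1$.

*Proof.* Otherwise, there is a finite set $I\subseteq J$ with $\sum_{j\in I}1/j\ge1$ whose members are simultaneously bad for infinitely many $m$. Take such an $m$, let $j\in I$, and put $r=r_j(m)$. Then
$$j!\,m=r(r-1)\cdots(r-j+1)+O(m^{3/4}).$$
Take fifth roots and expand by the binomial series. Since $5\mid j$ and $j\ge20$,
$$(j!\,m)^{1/5}=r^{j/5}\prod_{i=0}^{j-1}(1-i/r)^{1/5}+O(m^{-1/20})=P_j(r)+O(m^{-1/j}),$$
where $P_j$ is a fixed polynomial with rational coefficients. Let $\Delta$ be a common denominator of the coefficients of all these polynomials. Then there are integers $a_j$ with
$$\Delta\,(j!\,m)^{1/5}=a_j+O(m^{-1/j})\qquad(j\in I).$$

Put $h=\min I$ and $\alpha_j=(j!/h!)^{1/5}$. By the first two theorems, the numbers $\alpha_j$ for $j\in I$ are linearly independent over $\mathbb Q$. They include $\alpha_h=1$. We have $a_h=\Theta(m^{1/5})$ and $\|a_h\alpha_j\|=O(m^{-1/j})$. Hence
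$$a_h^2\prod_{j\in I\setminus\{h\}}\|a_h\alpha_j\|=O(m^{2/5-19/20})\longrightarrow0.$$
This contradicts Schmidt's theorem. ∎

**Lemma 10.** Fix $j$, and let $m$ be sufficiently large. Suppose $j$ is good for $m$, and put $r=r_j(m)$. If $|K|=\rho r\ge r+j$ and $\rho^j\le m^{1/13}$, then there is a $(K,r,m)$-half of cost $O_j(\rho^j)$.

*Proof.* Partition $K$ into $O_j(\rho)$ blocks of size at most $r/(2j)$. Let the $B_i$ be the unions of at most $j$ blocks. There are $k=O_j(\rho^j)$ of them, and every $j$-set lies in one. Each has at most $r/2$ elements, so it lies in at least $\binom{\lceil r/2\rceil+j}j=\Omega_j(m)$ facets.

Take $q=\lfloor m^{1/3}\rfloor$. Since $\binom{|K|}j=O_j(\rho^jm)$, we have
$$\frac6q\binom{|K|}j+3(k+1)q^2=O_j(\rho^jm^{2/3})=o(m^{3/4}).$$
So (3) holds, and Proposition 8 applies. ∎

### 4.3 Part (b)

Here constants may depend on $\alpha$ and $A$. Write $\alpha=a/b$ with positive integers $a,b$. By (1), we may assume that $t$ is large.

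Choose $N$ with $\sum_{i\le N}1/i\ge20(a+b)$. By Lemma 9, the indices $i$ for which $20bi$ is bad for $t-1$ contribute less than $20b$ to this sum. Those for which $20ai$ is bad for $s-1$ contribute less than $20a$. So for some $i\le N$, the number $j=20bi$ is good for $t-1$ and $j'=20ai$ is good for $s-1$.

Both $r=r_j(t-1)$ and $r'=r_{j'}(s-1)$ are $\Theta(t^{1/j})$. Take $|K|=r+r'+1$. Lemma 10 gives both halves with bounded cost, and Lemma 4 applies. ∎

### 4.4 Part (c)

We may assume $\varepsilon<1/14$. Here constants may depend on $\varepsilon$. Choose $L$ such that the sum of $1/j$ over $J\cap[1/\varepsilon,L]$ is at least $1$. By (1) and part (a), we may assume that $s$ is large and $t\ge L$.

*Case 1: $t\le s^{1/L}$.* By Lemma 9, some $j\in[1/\varepsilon,L]$ is good for $s-1$. Put $r=r_j(s-1)$ and $|K|=r+t$. Then $|K|=O(r)=O(s^\varepsilon)$ and $|K|\ge r+j$. Lemma 10 gives a $(K,r,s-1)$-half of cost $O(1)$. Lemma 5 gives a $(K,t-1,t-1)$-half of cost $O(s^\varepsilon)$.

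*Case 2: $t=s^\theta$ with $1/L<\theta\le1$.* Consider the intervals
$$I_x=[\theta(1+\varepsilon/2)x,\ \theta(1+\varepsilon)x],\qquad I'_x=[x,\ (1+\varepsilon/2)x].$$
In each of them, the ratio of the endpoints is between $1+\varepsilon/3$ and $3/2$. So for $x\ge x_0(\varepsilon)$, the sum of $1/j$ over the members of $J$ in either interval is at least $\varepsilon/20$.

Let $x$ range over $2^ix_0$ for $1\le i\le\lceil40/\varepsilon\rceil$. The intervals of each kind are then pairwise disjoint. By Lemma 9, fewer than $20/\varepsilon$ of the $I_x$ contain no number good for $t-1$. The same holds for the $I'_x$ and $s-1$. Hence there are $j,j'=O(1)$, good for $t-1$ and $s-1$ respectively, with
$$\theta\le j/j'\le\theta(1+\varepsilon).$$

Put $r=r_j(t-1)$, $r'=r_{j'}(s-1)$ and $|K|=r+r'+1$. Since $t\le s^{j/j'}\le t^{1+\varepsilon}$, we have $|K|=O(r')$ and $(|K|/r)^j=O(t^\varepsilon)$. Lemma 10 gives halves of costs $O(t^\varepsilon)$ and $O(1)$.

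In both cases, Lemma 4 completes the proof. ∎

## 5. Lower bounds

Let $\mathcal F$ be a $\mathcal K_{s,t}$-saturated family of minimum size, with $n$ large. In this section constants may depend on $s$ and $t$, so $|\mathcal F|=O(n)$ by (1). Each statement below has a dual, obtained by taking complements and exchanging $s$ and $t$.

For $x\in[n]$, let
$$\mathcal L_x=\{B\in\mathcal F:x\notin B,\ B+x\notin\mathcal U\},$$
and let $\mathcal B_x$ be the set of maximal members of $\mathcal L_x$. The next lemma uses extremal arguments of the kind found in [4, 5, 6, 8].

**Lemma 11.**

(i) Every set outside $\mathcal D\cup\mathcal U$ belongs to $\mathcal F$.

(ii) Every minimal member $W$ of $\mathcal U$ belongs to $\mathcal F$. It is the union of a $t$-antichain of $\mathcal F$ whose members are proper subsets of $W$, and hence lie outside $\mathcal U$.

(iii) If $B\in\mathcal B_x$, then $B+x\in\mathcal F$.

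*Proof.* Adding a set $Y\notin\mathcal F$ creates a copy of $\mathcal K_{s,t}$. If $Y$ is in its lower layer then $Y\in\mathcal D$, and if $Y$ is in its upper layer then $Y\in\mathcal U$. This proves (i).

In (ii), minimality shows that every $t$-antichain of $\mathcal F$ inside $W$ has union $W$. Its members are proper subsets of $W$ because $t\ge2$. If $W\notin\mathcal F$, then adding $W$ creates a copy with $W$ in the upper layer. The lower layer has union $W$, so the other upper sets contain $W$, a contradiction.

For (iii), suppose $B+x\notin\mathcal F$. Adding it creates a copy whose lower layer consists of $B+x$ and a $(t-1)$-antichain $\mathcal T\subseteq\mathcal F$. The union $V$ of this layer is in $\mathcal D$, so $V\notin\mathcal U$. Hence $\mathcal T\cup\{B\}$ is not a $t$-antichain.

No member of $\mathcal T$ is contained in $B$, so $B\subsetneq B'$ for some $B'\in\mathcal T$. As $B+x\not\subseteq B'$, we have $x\notin B'$. Also $B'+x\subseteq V$, so $B'\in\mathcal L_x$. This contradicts the maximality of $B$. ∎

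**Lemma 12.** If $\mathcal L\subseteq\mathcal F$ has width at most $w$, then at most $2^w$ minimal members of $\mathcal U$ are unions of $t$-antichains of $\mathcal L$.

*Proof.* By Dilworth's theorem, partition $\mathcal L$ into at most $w$ chains. Suppose minimal members $W,W'$ of $\mathcal U$ are the unions of two $t$-antichains that meet the same $t$ chains. On each of these chains, take the smaller of the two sets.

The chosen sets form an antichain, since an inclusion between two of them would give an inclusion within one of the original antichains. Their union is in $\mathcal U$ and is contained in $W\cap W'$. So $W=W'$. ∎

The main step is to show that the splitting of the cube by a bounded set, which we imposed in Section 2, is forced.

**Proposition 13.** The families $\mathcal D$ and $\mathcal U$ partition $2^{[n]}$. Moreover, there is a set $K$ of size $O(1)$ such that membership of $Y$ in $\mathcal U$ depends only on $Y\cap K$.

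*Proof.* A set $H\notin\mathcal U$ has at most $t-1$ subsets of the form $H\setminus\{x\}$ in $\mathcal F$ with $x\in H$. So Lemma 11(iii) gives
$$\sum_x|\mathcal B_x|\le(t-1)|\mathcal F|=O(n).$$
No member of $\mathcal B_x$ is in $\mathcal U$, so
$$\operatorname{width}(\mathcal L_x)\le(t-1)|\mathcal B_x|.\tag{4}$$
Hence there is an integer $w=O(1)$ such that $\mathcal L_x$ has width at most $w$ for at least $n/2$ elements $x$. Call these elements *light*.

**Claim.** At most $2^w$ minimal members of $\mathcal U$ have size at most $\sqrt n$.

Suppose not. Choose $2^w+1$ minimal members $W_i$ with the smallest possible sizes. Let $\rho\le\sqrt n$ be the largest of their sizes, and let $V$ be their union. Every other minimal member has size at least $\rho$. This has the following consequence.

$(*)$ If $G\notin\mathcal U$, $|G|<\rho$, $y\notin V$ and $G+y\in\mathcal U$, then $G+y$ is a minimal member of $\mathcal U$, of size $\rho$.

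Indeed, a minimal member inside $G+y$ must contain $y$, so it has size at least $\rho$.

Write each $W_i$ as the union of a $t$-antichain $\mathcal T_i$, as in Lemma 11(ii). Let $y\notin V$ be light. By Lemma 12, some $G\in\bigcup_i\mathcal T_i$ is not in $\mathcal L_y$, which means that $G+y\in\mathcal U$.

There are $O(1)$ choices for $G$, and $|V|=O(\sqrt n)$. So one set $G$ works for all $y$ in a set $S$ of $\Omega(n)$ light elements outside $V$. By $(*)$ and Lemma 11(ii), for each $y\in S$ there is $G_y\in\mathcal F\setminus\mathcal U$ with $y\in G_y\subsetneq G+y$. We have $|G_y|<\rho$ and $G_y\setminus V=\{y\}$. In particular, the sets $G_y$ form an antichain.

For each $z\in S$, at most $w$ of these sets lie in $\mathcal L_z$. For every remaining $y\ne z$ we have $G_y+z\in\mathcal U$, and so $G_y+z\in\mathcal F$ by $(*)$ and Lemma 11(ii). Since $(G_y+z)\setminus V=\{y,z\}$, it follows that
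$$|\mathcal F|\ge\tfrac12|S|(|S|-1-w)=\Omega(n^2).$$
This contradiction proves the claim.

Now consider the subcubes $\{Y:Y\supseteq W\}$ for minimal $W\in\mathcal U$, and $\{Y:Y\subseteq Z\}$ for maximal $Z\in\mathcal D$. By Lemma 11 and its dual, there are $O(n)$ of them, and they cover all but $O(n)$ sets. Under the uniform probability measure on $2^{[n]}$, those of codimension greater than $\sqrt n$ have total measure $o(1)$.

List the others as $Q_1,\dots,Q_p$, with codimensions $c_1\le\dots\le c_p$. They cover measure $1-o(1)$, and $p=O(1)$ by the claim and its dual.

Suppose, for some $i\ge0$, that $b=c_1+\dots+c_i=O(1)$ and that $Q_1,\dots,Q_i$ do not cover the cube. Their union depends on at most $b$ coordinates, so it misses measure at least $2^{-b}$. For large $n$, it follows that $i<p$ and $p\,2^{-c_{i+1}}\ge2^{-b-1}$. Thus $c_{i+1}=O(1)$.

After at most $p$ such steps, we obtain $O(1)$ subcubes of bounded codimension that cover the whole cube. Each lies inside $\mathcal D$ or inside $\mathcal U$, and these two families are disjoint. Take $K$ to be the set of coordinates fixed by at least one of these subcubes. ∎

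Let $K$ be any set that determines membership in $\mathcal U$. For $x\notin K$ we then have
$$\mathcal L_x=\{B\in\mathcal F\cap\mathcal D:x\notin B\}.$$

**Lemma 14.** The families $\mathcal B_x$, for $x\notin K$, are pairwise disjoint subsets of $\mathcal F\cap\mathcal D$. For every $x\notin K$ and every maximal member $Z$ of $\mathcal D$,
$$|\mathcal B_x|\ge1+\frac{|Z^c|}{t-1}\qquad\text{and}\qquad|Z^c|\ge d(s).$$

*Proof.* Suppose $B\in\mathcal B_x\cap\mathcal B_y$ for distinct $x,y\notin K$. Then $B+x\in\mathcal L_y$ by Lemma 11(iii), contradicting maximality. The inequality $|Z^c|\ge d(s)$ is Sperner's theorem, applied to an $s$-antichain above $Z$.

Let $f(Y)$ be the width of $\{B\in\mathcal L_x:B\subseteq Y\}$. This function is supermodular:
$$f(Y)+f(Y')\le f(Y\cup Y')+f(Y\cap Y').\tag{5}$$
To see this, take largest antichains $\mathcal A,\mathcal A'$ inside $Y,Y'$. The maximal members of $\mathcal A\cup\mathcal A'$ form an antichain inside $Y\cup Y'$. The nonmaximal members, together with $\mathcal A\cap\mathcal A'$, form an antichain inside $Y\cap Y'$. The sizes of these two antichains add up to $|\mathcal A|+|\mathcal A'|$.

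Every minimal member of $\mathcal U$ is a subset of $K$, so its antichain from Lemma 11(ii) lies in $\mathcal L_x$. Thus $f\ge t$ on $\mathcal U$. In particular, $f(Z+a)\ge t$ for all $a\notin Z$, while $f(Z)\le t-1$. Repeated use of (5) gives
$$f([n])\ge f(Z)+\sum_{a\notin Z}\big(f(Z+a)-f(Z)\big)\ge t-1+|Z^c|.$$
Combining this with (4) proves the lemma. ∎

**Proof of Theorem 2.** The family $\mathcal D$ is nonempty, since $\emptyset\notin\mathcal U$. Take $K$ from Proposition 13. By Lemma 14,
$$|\mathcal F\cap\mathcal D|\ge\left(1+\left\lceil\frac{d(s)}{t-1}\right\rceil\right)(n-|K|).$$
Adding the dual bound for $|\mathcal F\cap\mathcal U|$ proves the theorem. ∎

**Proof of Theorem 3.** Let $s=t=2$. By [7], $|\mathcal F|\le6n-10$. Take $K$ from Proposition 13.

Since $d(2)=2$, each $x\notin K$ has $|\mathcal B_x|\ge3$, and the dual family also has at least $3$ members. For some $x\notin K$ both sizes equal $3$, since otherwise $|\mathcal F|\ge7n-O(1)$. Lemma 14 now shows that $|Z^c|=2$ for every maximal $Z\in\mathcal D$. Dually, $|W|=2$ for every minimal $W\in\mathcal U$.

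Replace $K$ by the union of the minimal members of $\mathcal U$. By Lemma 11(ii), $\{a\}\in\mathcal F$ for every $a\in K$. Hence
$$\mathcal U=\{Y:|Y\cap K|\ge2\}.$$
The maximal members of $\mathcal D$ are therefore the sets $K^c+a$ for $a\in K$. Their complements have size $2$, so $|K|=3$.

By Lemma 14, the families $\mathcal B_x$ with $x\notin K$ supply at least $3(n-3)$ members of $\mathcal F\cap\mathcal D$. There are four further members:

- The three sets $K^c+a$ belong to $\mathcal F$ by the dual of Lemma 11(ii). They contain every $x\notin K$, so they lie in none of these $\mathcal B_x$.
- The empty set belongs to $\mathcal F$, since it cannot occur in a copy of $\mathcal K_{2,2}$. It lies in none of these $\mathcal B_x$, because $\{a\}\in\mathcal L_x$ for $a\in K$.

Thus $|\mathcal F\cap\mathcal D|\ge3n-5$. Dually, $|\mathcal F\cap\mathcal U|\ge3n-5$. Hence $|\mathcal F|\ge6n-10$. ∎

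## References

[1] A. S. Besicovitch, On the linear independence of fractional powers of integers, *J. London Math. Soc.* 15 (1940), 3–6.

[2] P. Erdős and J. L. Selfridge, The product of consecutive integers is never a power, *Illinois J. Math.* 19 (1975), 292–301.

[3] M. Ferrara, B. Kay, L. Kramer, R. R. Martin, B. Reiniger, H. C. Smith and E. Sullivan, The saturation number of induced subposets of the Boolean lattice, *Discrete Math.* 340 (2017), 2479–2487.

[4] M.-R. Ivan, Saturation for the butterfly poset, *Mathematika* 66 (2020), 806–817.

[5] M.-R. Ivan and S. Jaffe, Gluing posets and the dichotomy of poset saturation numbers, arXiv:2503.12223.

[6] M.-R. Ivan and S. Jaffe, Saturation for sums of posets and antichains, arXiv:2509.10294.

[7] B. Keszegh, N. Lemons, R. R. Martin, D. Pálvölgyi and B. Patkós, Induced and non-induced poset saturation problems, *J. Combin. Theory Ser. A* 184 (2021), 105497.

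[8] D. Liu, Induced saturation for complete bipartite posets, *Discrete Math.* 348 (2025), 114462; arXiv:2402.08651.

[9] W. M. Schmidt, Simultaneous approximation to algebraic numbers by rationals, *Acta Math.* 125 (1970), 189–201.
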